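\documentclass{article}

\usepackage{amsmath, amssymb, enumerate, amsthm}
\usepackage[all]{xy}

\newcommand{\C}{\ensuremath{\mathbb{C}}}
\newcommand{\Y}{\ensuremath{\mathcal{Y}}}
\newcommand{\Proj}[1]{\ensuremath{\mathrm{Proj}(#1)}}
\newcommand{\cl}[1]{\langle #1 \rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{convention}{Convention}

\title{Strict refinement modulo the center}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We define a center for an object of any category with finite products, and prove that any two decomposition operations on the object commute modulo its center. When the object has global support and its decomposition operations split, we show that projection-coextensivity, finite strict refinement and full strict refinement are equivalent, and that they hold if the center is trivial. This extends results of Hoefnagel, removing regularity and completeness from the characterization of strict refinement, and the Mal'tsev hypothesis from the theorem on centerless objects. There is also a converse: in a class of such objects closed under binary products, all members have strict refinements if and only if all members are centerless. For universal algebras it follows that any two direct decompositions of any non-empty algebra have a strict common refinement modulo the usual center. Finally, we ask whether it suffices for the product projections to form a Boolean lattice. For objects as above, it does in Gumm, factor permutable and centralic categories, but it fails to for a finite unary algebra.
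\end{abstract}

\section{Introduction} \label{sec-introduction}

The strict refinement property of Chang, J\'onsson and Tarski \cite{CJT64} is a strong form of uniqueness for direct decompositions. A \emph{strict common refinement} of two product diagrams $(f_i:X \to A_i)_{i\in I}$ and $(g_j:X \to B_j)_{j \in J}$ consists of morphisms $\alpha_{ij}:A_i \to C_{ij}$ and $\beta_{ij}:B_j \to C_{ij}$ with $\alpha_{ij}f_i = \beta_{ij}g_j$, which exhibit each $A_i$ as $\prod_j C_{ij}$ and each $B_j$ as $\prod_i C_{ij}$. The object $X$ has the \emph{(finite) strict refinement property} when any two of its (finite) product diagrams have such a refinement.

Hoefnagel \cite{Hoe20} related this property to coextensivity by means of \emph{projection-coextensive} objects, whose definition is recalled in Section~\ref{sec-honest}. His Theorem~4.2 (we use the numbering of the arXiv version) concerns an object with global support in a complete pre-exact category. It shows that projection-coextensivity, the two forms of strict refinement, and several conditions on factor relations are all equivalent. He deduced that these properties hold for all such objects in a majority category, and for the centerless ones in a Mal'tsev category. Later, Hoefnagel and Theart \cite[Section~2.3]{HT25} identified binary strict refinement with coextensivity of projections in categories where all product projections are regular epimorphisms. On the algebraic side, Willard \cite{Wil90} proved that a variety has the strict refinement property if \emph{all} of its members are centerless, and that the converse is false.

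The argument for centerless objects in \cite{Hoe20} uses the stability of centrality under regular images, which is not available in general. Our main aim is to show that the conclusion does not depend on it. Recall that a decomposition $X \cong A \times B$ is recorded by the operation $d((a,b),(a',b')) = (a,b')$, which is a rectangular band. We call $X$ \emph{effective} if it has global support and every rectangular band on $X$ arises in this way (Definition~\ref{def-effective}). This covers all objects with global support in pre-exact categories, and all objects with a global element in categories where idempotents split. With the center as in Definition~\ref{def-center} below, we prove the following.

\begin{theorem*}
Let $\C$ be a category with finite products.
\begin{enumerate}[(a)]
\item Any two rectangular bands on any object commute modulo its center.
\item For an effective object, the strict refinement property, the finite strict refinement property and projection-coextensivity are equivalent. They hold if the object is centerless.
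\item Let $\Y$ be a class of effective objects closed under binary products. Then all members of $\Y$ have the strict refinement property if and only if all members of $\Y$ are centerless relative to $\Y$.
\end{enumerate}
\end{theorem*}

These statements are contained in Theorems~\ref{thm-characterization}, \ref{thm-center} and~\ref{thm-converse}. The Mal'tsev and majority theorems of \cite{Hoe20} are both instances of (b). For a universal algebra our center lies inside the usual one, so (a) gives a refinement theorem for every non-empty algebra (Corollary~\ref{cor-algebras}). Part (c) provides the converse which fails for the usual center.

We also examine the hypotheses of \cite[Theorem~3.1]{Hoe20}. According to that theorem, an object $X$ with co-disjoint products is projection-coextensive exactly when its poset $\Proj{X}$ of product projections is a Boolean lattice and pushouts of its projections are projections. In Section~\ref{sec-complements} we remove the condition on pushouts for effective objects of Gumm, factor permutable and centralic categories, where even uniqueness of complements turns out to be enough. Section~\ref{sec-examples} shows that the condition on pushouts cannot be removed in general, and that effectiveness cannot be weakened to global support.

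\begin{convention}
All categories are locally small and have finite products. A product projection is a leg of a binary product diagram; such morphisms include the isomorphisms, and are closed under composition and finite products. We write $X(T)$ for the set of morphisms $T \to X$, and call them \emph{elements} of $X$. Formulas in elements are meant for every $T$. The kernel $\ker f$ of $f:X \to Y$ is the family of equivalence relations given by $fx = fy$ on the sets $X(T)$. Intersections and composites of such families are formed separately for each $T$.
\end{convention}

\subsection{The center of an object}

Let $\Y$ be a class of objects closed under binary products, and let $X \in \Y$. For instance, $\Y$ may consist of all objects, or just of the powers $X^n$ with $n \geqslant 1$. A \emph{parameter object} is a product
\[
P = Y_1^{m_1} \times \dots \times Y_r^{m_r} \qquad (r \geqslant 0,\ m_k \geqslant 1,\ Y_k \in \Y),
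\]
taken together with this division into blocks. An element of $P$ is \emph{diagonal} if, within each block $Y_k^{m_k}$, all of its coordinates are equal. If $P(T)$ is non-empty, then it contains a diagonal element.

\begin{definition} \label{def-center}
A \emph{shear} of $X$ is a product projection $h:X^n \times P \to X$, where $n \geqslant 1$ and $P$ is a parameter object, such that
\[
h(x,\dots,x,t) = x
\]
for all $x$ and all diagonal $t$. It is \emph{trivial} if this equation holds for all $x$ and all $t$. For $x,x' \in X(T)$, write $x \preccurlyeq x'$ if $x' = h(x,\dots,x,t)$ for some shear $h$ and some $t \in P(T)$. The \emph{center} $\zeta_X$ relates $x$ and $x'$ when $x \preccurlyeq x'$ and $x' \preccurlyeq x$. We call $X$ \emph{centerless (relative to $\Y$)} if $\zeta_X$ is the equality relation.
\end{definition}

The example to keep in mind is the shear $h(x,y,z) = xyz^{-1}$ of a group $X$, where $y$ and $z$ range over the center of $X$.

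\section{Projection-coextensivity of an arbitrary object} \label{sec-honest}

Consider commutative diagrams
\begin{equation} \label{eq-diagram}
\vcenter{\xymatrix{
A_1 \ar[d] & X \ar[r] \ar[d] \ar[l] & A_2 \ar[d] \\
B_1 & Y \ar[r] \ar[l] & B_2
}}
\end{equation}
whose top row is a product diagram and whose vertical arrows are product projections. Call a pushout \emph{admissible} if both of its arrows into the pushout object are product projections. Following \cite{Hoe20}, $X$ is \emph{projection-coextensive} if any two product projections of $X$ have an admissible pushout, and the bottom row of any diagram \eqref{eq-diagram} is a product diagram exactly when both squares are admissible pushouts.

We first determine what this notion adds to strict refinement. The following is a version, for single objects, of Harding's notion of a (strongly) honest category; see \cite{HY13}.

\begin{definition}
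An object $X$ is \emph{honest} if its product projections are epimorphisms and, for every decomposition $X \cong A \times B \times C$, the following square of projections is a pushout.
\[
\xymatrix{
X \ar[r] \ar[d] & A \times B \ar[d] \\
A \times C \ar[r] & A
}
\]
\end{definition}

\begin{theorem} \label{thm-honest}
An object $X$ is projection-coextensive if and only if it is honest and has the finite strict refinement property. If the product projections of $X$ are regular epimorphisms, then $X$ is honest.
\end{theorem}

\begin{proof}
A projection-coextensive object has epimorphic projections and the finite strict refinement property \cite[Proposition~2.1 and Theorem~2.1]{Hoe20}. The square in the definition of honesty is the left square of the diagram \eqref{eq-diagram} with rows $A \times B \leftarrow X \to C$ and $A \leftarrow A \times C \to C$, so it is a pushout.

Conversely, let $X$ be honest, and take a diagram \eqref{eq-diagram} whose bottom row is a product diagram. Write $A_i \cong B_i \times B_i'$. Let $f:A_1 \to Z$ and $g:Y \to Z$ agree on $X$. Honesty, applied to $X \cong B_1 \times B_1' \times A_2$, shows that their common composite $X \to Z$ factors uniquely through $X \to B_1$. This factorization is compatible with $f$ and $g$, because $X \to A_1$ and $X \to Y$ are epimorphisms. Thus the left square is an admissible pushout, and by symmetry so is the right one. If $X$ has the finite strict refinement property, then every top row and middle arrow can be completed to a diagram of this kind. Hence the required pushouts exist, and by uniqueness of pushouts they always produce a product diagram.

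For the last claim, let $f:A \times B \to Z$ and $g:A \times C \to Z$ agree on $X$. For elements $(a,b,c)$ and $(a,b',c')$ of $X$ we get $f(a,b) = g(a,c) = f(a,b')$. So the common composite $X \to Z$ factors uniquely through the regular epimorphism $X \to A$, and compatibility with $f$ and $g$ follows as before.
\end{proof}

\section{A characterization of the strict refinement property} \label{sec-characterization}

\subsection{Bands and closure operators}

By a \emph{band} on a set or object $Z$ we always mean a rectangular band, that is, a binary operation $d$ on $Z$ satisfying
\[
d(x,x) = x, \qquad d(d(x,y),z) = d(x,z) = d(x,d(y,z)).
\]
For algebras these are the decomposition operations of \cite{CJT64, MMT87}. Put
\[
L_d = \{(x,y) \mid d(x,y) = y\}, \qquad R_d = \{(x,y) \mid d(x,y) = x\}.
\]
These are equivalence relations, and $d(x,y)$ is the unique $z$ with $x \mathrel{L_d} z \mathrel{R_d} y$. For a set $Z$ we therefore have $Z \cong Z/L_d \times Z/R_d$. Two bands $d,e$ \emph{commute} if
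\[
d(e(x,y),e(z,w)) = e(d(x,z),d(y,w)).
\]
The first lemma is standard.

\begin{lemma} \label{lem-bands}
Let $Z$ be a non-empty set.
\begin{enumerate}[(a)]
\item Bands $d,e$ on $Z$ commute if and only if $e$ preserves $L_d$ and $R_d$.
\item For pairwise commuting bands $d_1,\dots,d_n$ there is a decomposition $Z \cong \prod_{\varepsilon \in \{1,2\}^n} Z_\varepsilon$ in which $d_k$ takes its $\varepsilon$-coordinate from its $\varepsilon_k$-th argument.
\item If $d,e$ commute, then $c(x,y) = d(e(x,y),y)$ is a band with
\[
L_c = L_d \circ L_e = L_e \circ L_d, \qquad R_c = R_d \cap R_e.
\]
Moreover, $x \mathrel{L_c} y$ implies $d(x,y) \mathrel{L_e} y$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $d,e$ commute, then $e$ is a homomorphism for $d$, so it preserves $L_d$ and $R_d$. If $e$ preserves both relations, then it acts coordinatewise on $Z/L_d \times Z/R_d$, so it commutes with $d$. This proves (a). Part (b) follows by induction, using the bands induced by $d_2,\dots,d_n$ on $Z/L_{d_1}$ and $Z/R_{d_1}$. For (c), the coordinates of (b) give
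\[
d(x,y) = (x_{11},x_{12},y_{21},y_{22}), \qquad e(x,y) = (x_{11},y_{12},x_{21},y_{22}),
\]
so that $c(x,y) = (x_{11},y_{12},y_{21},y_{22})$. Each assertion can be read from these formulas.
\end{proof}

It is known that semilattices have the strict refinement property. We include a proof of the form we need, which uses Willard's idea \cite{Wil90} of a quaternary relation preserved by direct products and direct factors.

\begin{lemma} \label{lem-semilattice}
If $d,e:S \times S \to S$ are bands on a semilattice $(S,\vee)$ which are semilattice homomorphisms, then $d$ and $e$ commute.
\end{lemma}

\begin{proof}
Put $E(x,y) = \{u \mid x \vee u = y \vee u\}$, and let $\pi(x,y,z,w)$ mean that $E(x,y) \subseteq E(z,w)$. The set $E(x,y)$ contains $x \vee y$, and in a product of two semilattices it is the product of the corresponding sets in the factors. Hence $\pi$ holds in such a product if and only if it holds in both factors.

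Both $\pi(x,y,x,y)$ and $\pi(x,y,t,t)$ always hold. The decomposition $S \cong S/L_e \times S/R_e$ therefore gives
\[
\pi(x,y,e(x,t),e(y,t)) \quad \text{and} \quad \pi(x,y,e(t,x),e(t,y)).
\]
These relations pass to the factors $S/L_d$ and $S/R_d$. In any semilattice, $\pi(x,x,z,w)$ implies $z = w$, as one sees by taking $u = z$ and $u = w$. It follows that $e$ preserves $L_d$ and $R_d$ in each variable, and Lemma~\ref{lem-bands}(a) applies.
\end{proof}

\begin{definition}
A closure operator $U \mapsto \cl{U}$ on the subsets of a set $Z$ is \emph{compatible} with a band $d$ if, for all non-empty $U,V \subseteq Z$,
\[
d(U,U) \subseteq \cl{U} \quad \text{and} \quad d(\cl{U},\cl{V}) \subseteq \cl{d(U,V)}.
\]
Here $d(U,V) = \{d(u,v) \mid u \in U,\ v \in V\}$. We write $\cl{x}$ for $\cl{\{x\}}$, and say that the operator \emph{separates points} if $\cl{x} = \cl{y}$ implies $x = y$.
\end{definition}

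\begin{proposition} \label{prop-closure}
If a closure operator on $Z$ is compatible with two bands $d$ and $e$, then for all $x,y,z,w \in Z$ we have
\[
\cl{d(e(x,y),e(z,w))} = \cl{e(d(x,z),d(y,w))}.
\]
\end{proposition}

\begin{proof}
The closures of non-empty sets form a semilattice $S$, in which $\cl{U} \vee \cl{V} = \cl{U \cup V}$. Compatibility gives $\cl{d(\cl{U},\cl{V})} = \cl{d(U,V)}$, so the operation
\[
\hat d(\cl{U},\cl{V}) = \cl{d(U,V)}
\]
on $S$ is well defined. It is idempotent since $U \subseteq d(U,U) \subseteq \cl{U}$. It is a band since $d(d(U,V),W) = d(U,W) = d(U,d(V,W))$ for non-empty sets.

Let $u \in U$, $v \in V$, $u' \in U'$ and $v' \in V'$. Then $d(u,v') = d(d(u,v),d(u',v'))$ belongs to $\cl{d(U,V) \cup d(U',V')}$, and similarly so does $d(u',v)$. Therefore
\[
\cl{d(U \cup U', V \cup V')} = \cl{d(U,V) \cup d(U',V')},
\]
which says that $\hat d$ is a semilattice homomorphism. The same holds for $\hat e$. By Lemma~\ref{lem-semilattice} the two operations commute, and we evaluate them at $\cl{x},\cl{y},\cl{z},\cl{w}$.
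\end{proof}

\subsection{Effective objects}

A product diagram $A \xleftarrow{p} X \xrightarrow{p'} A'$ determines a band $d$ on $X$ by $pd(x,y) = px$ and $p'd(x,y) = p'y$. A band of this form is said to \emph{split}. The relations $L_d = \ker p$ and $R_d = \ker p'$ are then \emph{complementary factor relations}. We write $F(X)$ for the poset of factor relations on $X$.

\begin{definition} \label{def-effective}
An object $X$ has \emph{global support} if the projection $T \times X \to T$ is a regular epimorphism for every object $T$. It is \emph{effective} if it has global support and every band on $X$ splits.
\end{definition}

In a regular category, global support has its usual meaning that $X \to 1$ is a regular epimorphism. In general it says that
\begin{equation} \label{eq-descent}
Z(T) \longrightarrow Z(T \times X) \rightrightarrows Z(T \times X \times X)
\end{equation}
is an equalizer of sets for all objects $T$ and $Z$.

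A \emph{pre-exact} category \cite{Hoe20} is a regular category with coequalizers of equivalence relations in which $\overline{E_1 \cap E_2} = \overline{E_1} \cap \overline{E_2}$, where $\overline{E}$ denotes the kernel of the coequalizer of an equivalence relation $E$. Exact categories, and in particular varieties, are pre-exact.

\begin{proposition} \label{prop-effective}
An object $X$ of $\C$ is effective in each of the following cases.
\begin{enumerate}[(a)]
\item $\C$ is pre-exact and $X$ has global support.
\item Idempotents split in $\C$ and there is a morphism $o:1 \to X$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $d$ be a band on $X$.

(a) The relations $L = L_d$ and $R = R_d$ are given by equalizers, so they are internal equivalence relations, and $\overline{L} \cap \overline{R} = \Delta_X$. If $x \mathrel{\overline{L}} y$, then $d(x,y)$ is related to $y$ by both $\overline{L}$ and $R$, so $d(x,y) = y$. Thus $\overline{L} = L$, and likewise $\overline{R} = R$. Let $p,p'$ be the two quotient morphisms. Then $(p,p')$ is a monomorphism. It is also a regular epimorphism, because $(p,p')d = p \times p'$ is one. Hence it is an isomorphism, and $d$ splits.

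(b) The projections $T \times X \to T$ are split epimorphisms, hence regular. Split the idempotents $d(-,o)$ and $d(o,-)$ as $ip$ and $i'p'$, with $pi$ and $p'i'$ identities. The band identities give $pd(x,y) = px$ and $p'd(x,y) = p'y$, and show that $(a,a') \mapsto d(ia,i'a')$ is inverse to $(p,p')$.
\end{proof}

\begin{lemma} \label{lem-support}
Let $X$ have global support.
\begin{enumerate}[(a)]
\item The codomain of any morphism $u:X \to A$ has global support. In particular, the product projections of $X$ are regular epimorphisms.
\item A family $(A \to C_j)_{j \in J}$ is a product diagram provided that the map $A(T) \to \prod_j C_j(T)$ is bijective whenever $X(T) \neq \emptyset$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Suppose that $f:T \times A \to Z$ satisfies $f(t,a) = f(t,a')$. There is a unique $g:T \to Z$ with $f(t,ux) = g(t)$. Then $f(t,a) = g(t)$ holds on $T \times A \times X$, and we may cancel the epimorphism $T \times A \times X \to T \times A$.

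(b) For any $T$, the map is bijective at $T \times X$ and at $T \times X \times X$. Since products of sets preserve equalizers, \eqref{eq-descent} shows that it is bijective at $T$.
\end{proof}

A product diagram $(f_i:X \to A_i)_{i \in I}$ of any size has \emph{coordinate bands} $d_i$, defined by $f_id_i(x,y) = f_ix$ and $f_kd_i(x,y) = f_ky$ for $k \neq i$. They satisfy $L_{d_i} = \ker f_i$. Using them, we can avoid assuming that any further infinite products exist.

\begin{proposition} \label{prop-refinement}
Let $X$ be effective, and let $(f_i:X \to A_i)_{i \in I}$ and $(g_j:X \to B_j)_{j \in J}$ be product diagrams with coordinate bands $d_i$ and $e_j$. If every $d_i$ commutes with every $e_j$, then the two diagrams have a strict common refinement.
\end{proposition}

\begin{proof}
Throughout the proof, $T$ is an object with $X(T) \neq \emptyset$. Each leg of each product diagram of $X$ is then surjective on $T$-elements.

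Splitting $d_i$ gives a product projection $p$ with $\ker p = \ker f_i$. As $p$ is a regular epimorphism, $f_i = up$ for some $u$. This $u$ is bijective on $T$-elements, so it is an isomorphism by Lemma~\ref{lem-support}(b). Hence each $f_i$ is a regular epimorphism, and so is each $g_j$.

By Lemma~\ref{lem-bands}(c) and effectiveness, there is a product projection $c_{ij}:X \to C_{ij}$ with kernel $\ker f_i \circ \ker g_j$. It factors as $c_{ij} = \alpha_{ij}f_i = \beta_{ij}g_j$. By symmetry and Lemma~\ref{lem-support}(b), it suffices to show that
\[
(\alpha_{ij})_{j \in J}:A_i(T) \to \prod_{j \in J} C_{ij}(T)
\]
is bijective for each $i$.

Suppose that $c_{ij}x = c_{ij}y$ for all $j$. Lemma~\ref{lem-bands}(c) gives $g_jd_i(x,y) = g_jy$ for all $j$. Hence $d_i(x,y) = y$, and so $f_ix = f_iy$. This proves injectivity. For surjectivity, write a given element of the codomain as $(c_{ij}x_j)_{j \in J}$, and take $x \in X(T)$ with $g_jx = g_jx_j$ for all $j$. Then $\alpha_{ij}f_ix = \beta_{ij}g_jx_j = c_{ij}x_j$.
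\end{proof}

For algebras, the equivalence of (i), (ii), (iv) and (v) below is classical \cite{CJT64, MMT87}.

\begin{theorem} \label{thm-characterization}
For an effective object $X$ in any category $\C$, the following are equivalent.
\begin{enumerate}[(i)]
\item $X$ has the strict refinement property.
\item $X$ has the finite strict refinement property.
\item $X$ is projection-coextensive.
\item $F(X)$ is closed under $\circ$ and $\cap$, and these make it a Boolean lattice.
\item Any two bands on $X$ commute.
\item Each set $X(T)$ has a closure operator which separates points and is compatible with all bands on the object $X$.
\end{enumerate}
\end{theorem}

\begin{proof}
Proposition~\ref{prop-refinement} gives (v)$\implies$(i), and (i)$\implies$(ii) is immediate. For (ii)$\implies$(v), split the two bands and take a strict common refinement. Each band then acts on each of the four factors as a projection, so the bands commute. The equivalence of (ii) and (iii) follows from Theorem~\ref{thm-honest} and Lemma~\ref{lem-support}(a).

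(v)$\implies$(iv): Closure under $\circ$ and $\cap$ follows from Lemma~\ref{lem-bands}(c), since bands split. By Lemma~\ref{lem-bands}(b), any three factor relations on a non-empty $X(T)$ express agreement on three sets of coordinates of a single decomposition. The operations $\circ$ and $\cap$ correspond to intersection and union of these sets, so the distributive law holds. Complementary factor relations are lattice complements.

(iv)$\implies$(v): Let $F \in F(X)$ and let $e$ be a band. Since $e(x,y) \mathrel{L_e} x$ and $e(x,y) \mathrel{R_e} y$, the operation $e$ preserves every equivalence relation containing $L_e$ or $R_e$. It therefore preserves $(F \circ L_e) \cap (F \circ R_e) = F$. Now use Lemma~\ref{lem-bands}(a).

(v)$\implies$(vi): Let $\cl{U}$ be the subalgebra generated by $U$, where $X(T)$ has the bands on $X$ as its operations. Then $\cl{x} = \{x\}$ and $d(U,U) \subseteq \cl{U}$. By commutation and idempotence, the maps $d(-,v)$ and $d(u,-)$ are endomorphisms of this algebra. Applying this in one variable at a time gives $d(\cl{U},\cl{V}) \subseteq \cl{d(U,V)}$.

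(vi)$\implies$(v): This is Proposition~\ref{prop-closure}.
\end{proof}

\begin{remark}
By Proposition~\ref{prop-effective}(a), the theorem applies to all the objects considered in \cite[Theorem~4.2]{Hoe20}, and completeness is not needed. By Proposition~\ref{prop-effective}(b), it also applies to every object of every pointed finitely complete category, and to non-empty topological spaces, posets and small categories.
\end{remark}

\section{Centerless objects have strict refinements} \label{sec-center}

In this section $\Y$ is a class of objects closed under binary products, and shears and centers are taken relative to $\Y$.

\begin{proposition} \label{prop-shear-closure}
Let $X \in \Y$. For $U \subseteq X(T)$, let $\cl{U}$ consist of the elements $h(u_1,\dots,u_n,t)$, where $h:X^n \times P \to X$ is a shear, $u_i \in U$ and $t \in P(T)$. This defines a closure operator which is compatible with every band on $X$. Moreover, $\cl{x} = \cl{x'}$ if and only if $x \mathrel{\zeta_X} x'$.
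\end{proposition}

\begin{proof}
The identity of $X$ is a shear, so $U \subseteq \cl{U}$, and the operator is clearly monotone. If $h:X^n \times P \to X$ and $h_1,\dots,h_n$ are shears, then so is $h(h_1 \times \dots \times h_n \times 1_P)$, once its factors are reordered and all the parameter blocks are listed together. Hence $\cl{\cl{U}} = \cl{U}$. Since $\cl{x} = \{x' \mid x \preccurlyeq x'\}$, the last assertion follows.

Let $d$ be a band on $X$. The morphism $(x,y) \mapsto (d(x,y),d(y,x))$ is an involution of $X^2$, so $d$ is a product projection. It is thus a shear without parameters, and $d(U,U) \subseteq \cl{U}$.

Now take $w = h(u_1,\dots,u_n,t) \in \cl{U}$ and $w' = h'(v_1,\dots,v_m,t') \in \cl{V}$, where $h$ and $h'$ have parameter objects $P$ and $P'$. Define
\[
k:X^{n+m} \times (X^n \times X^m \times P \times P') \to X
\]
by
\begin{multline*}
k(\bar x,\bar x';\bar y,\bar z,s,s') = d\bigl(h(d(x_1,y_1),\dots,d(x_n,y_n),s),\\
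h'(d(z_1,x'_1),\dots,d(z_m,x'_m),s')\bigr).
\end{multline*}
Every variable occurs exactly once on the right. So $k$ is a composite of an isomorphism and products of product projections, and is itself a product projection.

Regard $\bar y$ and $\bar z$ as two new parameter blocks. If all $x_i$ and $x'_j$ equal $x$, all $y_i$ equal $y$, all $z_j$ equal $z$, and $s,s'$ are diagonal, then the value of $k$ is $d(d(x,y),d(z,x)) = x$. Therefore $k$ is a shear.

Finally, evaluate $k$ at
\[
x_i = d(u_i,v_1), \quad x'_j = d(u_1,v_j), \quad y_i = u_i, \quad z_j = v_j, \quad s = t, \quad s' = t'.
\]
All $x_i$ and $x'_j$ lie in $d(U,V)$. Since $d(x_i,y_i) = u_i$ and $d(z_j,x'_j) = v_j$, the value is $d(w,w')$. Hence $d(w,w') \in \cl{d(U,V)}$.
\end{proof}

\begin{theorem} \label{thm-center}
For any object $X \in \Y$ and any two bands $d,e$ on $X$,
\[
d(e(x,y),e(z,w)) \mathrel{\zeta_X} e(d(x,z),d(y,w)).
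\]
If $X$ is effective and centerless, then it is projection-coextensive and has the strict refinement property.
\end{theorem}

\begin{proof}
The first statement combines Propositions~\ref{prop-closure} and~\ref{prop-shear-closure}. The second then follows from Theorem~\ref{thm-characterization}.
\end{proof}

Because shears are required to be product projections, there is a converse.

\begin{theorem} \label{thm-converse}
If all members of $\Y$ are effective, then the following are equivalent.
\begin{enumerate}[(i)]
\item Every member of $\Y$ has the strict refinement property.
\item Every shear of every member of $\Y$ is trivial.
\item Every member of $\Y$ is centerless.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (ii) implies (iii), and (iii) implies (i) by Theorem~\ref{thm-center}. Assume (i), and let $h:W \to X$ be a shear, where $W = X^n \times P$. Fix one of the individual coordinates of $P$, and let $e$ be the corresponding coordinate band on $W$. Since $W \in \Y$ and $\ker h$ is a factor relation, $e$ preserves $\ker h$ by Theorem~\ref{thm-characterization} and Lemma~\ref{lem-bands}(a).

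Let $w = (x,\dots,x,t)$, and let $y_1,y_2$ be two possible values of the fixed coordinate. Choose diagonal elements $t_1,t_2$ having these values in that coordinate, and put $w_i = (x,\dots,x,t_i)$. Then $h(w_1) = x = h(w_2)$, and hence
\[
h(e(w_1,w)) = h(e(w_2,w)).
\]
But $e(w_i,w)$ is $w$ with the fixed coordinate replaced by $y_i$. So changing one coordinate of $t$ never changes $h(x,\dots,x,t)$. Finitely many such changes make $t$ diagonal, and therefore $h$ is trivial.
\end{proof}

\begin{corollary}
Suppose that the powers $X^n$, $n \geqslant 1$, of an object $X$ are effective. They all have the strict refinement property if and only if $X$ is centerless relative to the class of these powers.
\end{corollary}

\begin{proof}
It suffices to show that a product of centerless objects $A,B \in \Y$ is centerless. If $h:(A \times B)^n \times P \to A \times B$ is a shear, then its $A$-component is a shear of $A$ with parameter object $B^n \times P$. Thus $(a,b) \preccurlyeq (a',b')$ implies $a \preccurlyeq a'$, and similarly $b \preccurlyeq b'$.
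\end{proof}

\subsection{Universal algebras}

The usual center $Z(X)$ of an algebra $X$ (see \cite{MMT87}) is the congruence consisting of the pairs $(x,x')$ such that
\[
\tau(x,\bar c) = \tau(x,\bar c') \iff \tau(x',\bar c) = \tau(x',\bar c')
\]
for all terms $\tau$ and all tuples $\bar c,\bar c'$ from $X$. For non-empty algebras one has $Z(\prod_i A_i) = \prod_i Z(A_i)$. One inclusion is checked coordinatewise. For the other, extend tuples $\bar c,\bar c'$ from $A_i$ by the same entries in all remaining coordinates. Thus every direct decomposition of $X$ induces one of $X/Z(X)$.

\begin{corollary} \label{cor-algebras}
Let $X$ be any non-empty algebra, with direct decompositions $X \cong \prod_{i \in I} A_i$ and $X \cong \prod_{j \in J} B_j$. Then the induced decompositions
\[
X/Z(X) \cong \prod_{i \in I} A_i/Z(A_i) \quad \text{and} \quad X/Z(X) \cong \prod_{j \in J} B_j/Z(B_j)
\]
have a strict common refinement. In particular, if $Z(X) = \Delta_X$, then $X$ has the strict refinement property.
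\end{corollary}

\begin{proof}
Let $\Y$ consist of the non-empty members of a variety containing $X$. Take $T$ to be the free algebra on one generator, so that $X(T)$ is the underlying set of $X$. Suppose that $x' = h(x,\dots,x,t)$ for a shear $h$, and choose a diagonal $t_0$. Every $c \in X$ equals $h(c,\dots,c,t_0)$. As $h$ is a homomorphism,
\[
\tau(x',\bar c) = h\bigl(\tau(x,\bar c),\dots,\tau(x,\bar c),\tau(t,t_0,\dots,t_0)\bigr).
\]
So $\tau(x,\bar c) = \tau(x,\bar c')$ implies $\tau(x',\bar c) = \tau(x',\bar c')$. This proves that $\zeta_X \subseteq Z(X)$. By Theorem~\ref{thm-center}, the coordinate bands of the two induced decompositions commute, and Proposition~\ref{prop-refinement} applies.
\end{proof}

\subsection{Majority and Mal'tsev categories}

In a \emph{majority category} \cite{Hoe19}, every ternary relation containing $(x,y,z')$, $(x,y',z)$ and $(x',y,z)$ also contains $(x,y,z)$.

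\begin{proposition} \label{prop-majority}
In a majority category all shears are trivial. Hence every effective object has the strict refinement property.
\end{proposition}

\begin{proof}
Given a shear $h$, put $k(x,t) = h(x,\dots,x,t)$. Let $x' = k(x,t)$ and let $t_0$ be diagonal. The graph of $k$ contains $(x,t_0,x)$, $(x,t,x')$ and $(x',t_0,x')$. It therefore contains $(x,t_0,x')$, so that $x' = x$.
\end{proof}

In a \emph{Mal'tsev category} every relation $R$ is difunctional \cite{CPP92}: if $xRy$, $x'Ry$ and $x'Ry'$, then $xRy'$. We use the following facts from \cite{BG02} about commuting equivalence relations in a regular Mal'tsev category.
\begin{itemize}
\item $E$ commutes with $\nabla_X$ exactly when there is a morphism $p:E \times X \to X$ with $p(y,y,x) = x$ and $p(y,z,z) = y$ for $(y,z) \in E$.
\item If $R \cap S = \Delta_X$, then $R$ and $S$ commute.
\item The images of commuting equivalence relations under a regular epimorphism commute.
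\end{itemize}
The next result shows that Definition~\ref{def-center} extends the notion of centerless object used in \cite{Hoe20}.

\begin{proposition} \label{prop-maltsev}
Let $\C$ be a regular Mal'tsev category, and let $\Y$ be the class of objects with global support. Then $X \in \Y$ is centerless if and only if $\Delta_X$ is the only equivalence relation on $X$ which commutes with $\nabla_X$.
\end{proposition}

\begin{proof}
Assume the latter condition. Let $h$ be a shear, and define $k:X \times P \to X$ by $k(x,t) = h(x,\dots,x,t)$. Let $P_0 = Y_1 \times \dots \times Y_r$ be the subobject of diagonal elements of $P$; it has global support. The restriction of $k$ to $X \times P_0$ is the projection, so $k$ is a regular epimorphism. The kernels $R$ and $S$ of the projections from $X \times P$ to $X$ and to $P$ commute, and hence so do $k(R)$ and $k(S)$. The projection $X \times X \times P_0 \to X \times X$ is a regular epimorphism which factors through $k(S)$, so $k(S) = \nabla_X$. Therefore $k(R) = \Delta_X$. Thus $k(x,t)$ does not depend on $t$, and $h$ is trivial.

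Conversely, let $X$ be centerless, and let $E$ commute with $\nabla_X$ by means of $p$. For $(y,z) \in E$ put $\rho_{(y,z)}(x) = p(y,z,x)$. The equation $\rho_{(y,z)}\rho_{(z,y)}(x) = x$ defines a relation from $E$ to $X$. It contains $((y,z),y)$, $((y,y),y)$ and $((y,y),x)$, so by difunctionality the equation always holds. Hence
\[
(x,\alpha,\beta) \mapsto (\rho_\alpha\rho_\beta^{-1}(x),\alpha,\beta)
\]
is an automorphism of $X \times E^2$. Its first component $h$ is a shear, since $E$ has global support. For $(y,z) \in E$ we have $h(z,(y,z),(y,y)) = y$, so $z \preccurlyeq y$. By symmetry $E \subseteq \zeta_X = \Delta_X$.
\end{proof}

\section{When unique complements give strict refinements} \label{sec-complements}

We say that $\C$ satisfies the \emph{term condition} if every morphism $f:U \times V \to W$ satisfies
\begin{equation} \label{eq-term}
f(u,v) = f(u',v) \implies f(u,v') = f(u',v').
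\end{equation}
A pointed category is \emph{centralic} \cite{Hoe23} if \eqref{eq-term} holds for $v = 0$; this includes all unital and weakly unital categories. The proposition below is an unpointed form of observations in \cite[Section~2]{Hoe23}.

\begin{proposition}
Gumm categories \cite{BG04}, regular factor permutable categories \cite{Gra04}, and finitely complete Mal'tsev or majority categories satisfy the term condition.
\end{proposition}

\begin{proof}
In a Gumm category, \eqref{eq-term} is the shifting lemma for the relations $\ker \pi_U$, $\ker \pi_V$ and $\ker f$.

In a factor permutable category, $F = \ker \pi_U$ permutes with $E = \ker f \cap \ker \pi_V$. From $(u,v') \mathrel{F} (u,v) \mathrel{E} (u',v)$ we obtain, after precomposing with a regular epimorphism, an element $z$ with $(u,v') \mathrel{E} z \mathrel{F} (u',v)$. Necessarily $z = (u',v')$.

In the remaining cases, the relation $\{(u,u',v) \mid f(u,v) = f(u',v)\}$ contains every triple whose first two entries agree. Apply difunctionality to $((u,u'),v)$, $((u,u),v)$, $((u,u),v')$, or the majority property to $(u,u',v)$, $(u,u,v')$, $(u',u',v')$.
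\end{proof}

For an effective object $X$, let $\Proj{X}$ be the poset of its product projections up to isomorphism, ordered by factorization. By Lemma~\ref{lem-support}(a), taking kernels identifies it with the poset $F(X)$.

\begin{theorem} \label{thm-complements}
Let $\C$ satisfy the term condition or be centralic. For an effective object $X$, the following are equivalent.
\begin{enumerate}[(i)]
\item $X$ is projection-coextensive.
\item $\Proj{X}$ is a Boolean lattice.
\item Each factor relation on $X$ has only one complementary factor relation.
\item For every decomposition $X \cong A \times B$, the projection is the only morphism $h:A \times B \times B \to A$ satisfying $h(a,b,b) = a$.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem~\ref{thm-characterization} gives (i)$\implies$(ii). Complementary factor relations are lattice complements in $F(X)$, so (ii)$\implies$(iii). In the rest of the proof, $o$ denotes the zero element in the centralic case, and any element of the relevant object otherwise.

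(iii)$\implies$(iv): Write $\sigma_{y,z}(a) = h(a,y,z)$, so that $\sigma_{y,y}$ is the identity, and put $\theta = (o,o) \in B^2$. The morphism $f((\alpha,\gamma,a),\beta) = \sigma_\alpha\sigma_\beta\sigma_\gamma(a)$, where $\alpha,\beta,\gamma \in B^2$, satisfies
\[
f((\alpha,\theta,a),\theta) = f((\theta,\alpha,a),\theta).
\]
By \eqref{eq-term} the last argument may be replaced by any $\beta$, which gives $\sigma_\alpha\sigma_\beta = \sigma_\beta\sigma_\alpha$. Consequently the morphism $g((z,w,a),(y,y')) = \sigma_{y,z}\sigma_{y',w}(a)$ satisfies
\[
g((z,w,a),\theta) = g((w,z,a),\theta).
\]
Replacing the last argument by $(y,z)$, we obtain
\begin{equation} \label{eq-cocycle}
\sigma_{y,z}\sigma_{z,w} = \sigma_{y,w}\sigma_{z,z} = \sigma_{y,w}.
\end{equation}
Define an idempotent operation on $X$ by
\[
e((a,b),(a',b')) = (\sigma_{b',b}(a),b').
\]
By \eqref{eq-cocycle}, both ways of multiplying $(a,b)$, $(a',b')$, $(a'',b'')$ give $(\sigma_{b'',b}(a),b'')$. So $e$ is a band, and $R_e = \ker \pi_B$. Since $e$ splits, $L_e$ is complementary to $\ker \pi_B$, and (iii) gives $L_e = \ker \pi_A$. Hence $e((a,b),(a,b')) = (a,b')$, which says that $h(a,b',b) = a$.

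(iv)$\implies$(i): Let $e$ be any band on $X \cong A \times B$, and put
\[
k((b,b'),(a,a')) = \pi_Ae((a,b),(a',b')).
\]
We have $k((b,b),(a,a)) = a$, so (iv) gives $k((b,b'),(a,a)) = a$. In particular, $k((b,b'),(o,o))$ is independent of $(b,b')$. By \eqref{eq-term} the same is true of $k((b,b'),(a,a'))$, which means that $e$ preserves $\ker \pi_A$. As the decomposition was arbitrary, any two bands on $X$ commute by Lemma~\ref{lem-bands}(a), and Theorem~\ref{thm-characterization} applies.
\end{proof}

\begin{remark}
For groups, (iv) says that every homomorphism from $B$ to the center of $A$ is trivial, and in this case the criterion is classical. It covers perfect groups as well as centerless ones. The study of such criteria for algebras with a zero goes back to Fell and Tarski \cite{FT52}.
\end{remark}

\section{The hypotheses cannot be removed} \label{sec-examples}

The first example shows that the splitting of bands is needed in Theorems~\ref{thm-characterization} and~\ref{thm-complements}, and in the second part of Theorem~\ref{thm-center}. It also shows that the Mal'tsev and majority theorems of \cite{Hoe20} fail for regular categories in general.

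\begin{example}
There is a complete regular category, both Mal'tsev and majority, containing a centerless object with global support and unique complements which lacks the finite strict refinement property.
\end{example}

\begin{proof}
Let $\mathcal{Q}$ be the category of unital rings which embed into a product of copies of $\mathbb{Z}/6$, $\mathbb{Z}/35$, $\mathbb{Z}/10$ and $\mathbb{Z}/21$. It is a quasivariety, so it is complete and regular. Its members satisfy $x^{13} = x$, so it has the majority term $x + (z-x)(x-y)^{12}$ as well as the Mal'tsev term $x - y + z$. The object
\[
X = \mathbb{Z}/210 \cong \mathbb{Z}/6 \times \mathbb{Z}/35 \cong \mathbb{Z}/10 \times \mathbb{Z}/21
\]
has global support, and is centerless by Proposition~\ref{prop-majority}. Complements are unique because its lattice of ideals is distributive.

A strict common refinement would give $\mathbb{Z}/6 \cong C_{11} \times C_{12}$, with $2 = 0$ in $C_{11}$ and $3 = 0$ in $C_{12}$. Every non-zero ring in $\mathcal{Q}$ maps to one of the four generating rings, so neither $2$ nor $3$ vanishes in it. Thus $C_{11}$ and $C_{12}$ would both be zero, which is impossible.
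\end{proof}

The second example shows that Theorem~\ref{thm-complements} does not extend to all varieties, and that the condition on pushouts in \cite[Theorem~3.1]{Hoe20} is not redundant.

\begin{example}
There is a non-empty finite unary algebra $X$ such that $\Proj{X}$ is the Boolean lattice with eight elements, but $X$ is not projection-coextensive.
\end{example}

\begin{proof}
Let $K$ be the field with $25$ elements. Make $N = K^4$ into a group by
\[
(a,b,c,u)(a',b',c',u') = (a+a',\, b+b',\, c+c',\, u+u'+ab'+b^5c'+(ca')^5);
\]
this is a group law because the added term is biadditive. Let $A,B,C,D$ be the four coordinate subgroups. Then $D$ is central and contains all commutators, and no two of $A,B,C$ centralize each other. The group $K^\times$ acts on $N$ by
\[
t \cdot (a,b,c,u) = (t^{13}a,\, tb,\, t^9c,\, t^{14}u).
\]
These maps are automorphisms, since $13+1$, $5+9$ and $5(9+13)$ are all congruent to $14$ modulo $24$. For $k = 13,1,9,14$, the sets $\{k,5k\}$ modulo $24$ are
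\[
\{13,17\}, \quad \{1,5\}, \quad \{9,21\}, \quad \{14,22\}.
\]
They have two elements each and are disjoint. So a generator of $K^\times$ acts on $A,B,C,D$ with four distinct irreducible quadratic minimal polynomials over $\mathbb{F}_5$, and these are pairwise non-isomorphic simple modules.

Let $X$ be the set $N$, with the left translations and the maps $x \mapsto t \cdot x$ as unary operations. Its congruences are the partitions into left cosets of $K^\times$-invariant subgroups. Two such subgroups $H,H'$ give complementary factor relations exactly when $H \cap H' = 1$ and $HH' = N$.

In such a pair, one subgroup, say $H$, does not contain $D$. Then $H \cap D = 1$, so $H$ is abelian. Its image in $N/D \cong A \oplus B \oplus C$ is a sum of some of the three summands, and contains at most one of them because $H$ is abelian. Thus $H$ is a submodule of $A \oplus D$, $B \oplus D$ or $C \oplus D$ which meets $D$ trivially. It is therefore one of $1,A,B,C$. By its order, $H'$ is not one of these four subgroups, so it contains $D$. Its image in $N/D$ is then the unique invariant complement of the image of $H$. Hence the complementary pairs are
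\[
\{1,N\}, \quad \{A,BCD\}, \quad \{B,ACD\}, \quad \{C,ABD\}.
\]
Under inclusion, these eight subgroups form a Boolean lattice with atoms $A,B,C$. But $ABD \cap ACD = AD$ is not among them, so condition (iv) of Theorem~\ref{thm-characterization} fails.
\end{proof}

\section{Concluding remarks}

Three separate questions enter into projection-coextensivity: whether the bands on an object commute, whether the bands built from them split, and whether the resulting squares are pushouts. Theorem~\ref{thm-center} confines any failure of the first to the center, in every category with finite products. Regularity and exactness serve only to settle the other two.

Theorem~\ref{thm-converse} characterizes the varieties with the strict refinement property by the triviality of their shears; a syntactic characterization of these varieties is given in \cite{ST08}. We have not decided whether a variety must have the strict refinement property when factor congruences have unique complements in \emph{all} of its non-empty members. Theorem~\ref{thm-complements} gives a positive answer under the term condition, while the unary algebra above refutes only the corresponding statement for a single algebra.

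\end{document}
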